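\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[a4paper,margin=1in]{geometry}
\usepackage{hyperref}
\numberwithin{equation}{section}

\newcommand{\cX}{\mathcal{X}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\Hom}{\operatorname{Hom}}

\theoremstyle{plain}
\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lemm}[theo]{Lemma}
\newtheorem{coro}[theo]{Corollary}
\theoremstyle{definition}
\newtheorem{rema}[theo]{Remark}

\begin{document}
\title[Deformation of nef adjoint line bundles]{Deformation of nef adjoint line bundles: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
M.-L. Li--S. Rao--K. Wang proved that, for a relatively semiample line bundle $L$ on a smooth projective family over the disk, $K+L$ is nef either on every fiber or on none. We give a short proof, valid for any relatively nef $L$. It keeps J. A. Wi\'sniewski's comparison between deformations of rational curves and the hard Lefschetz theorem, but it needs no contraction morphism, no compact moduli space of curves and no relative cycle space. These are replaced by computing the divisor of the coordinate function of $\PP^1$.
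\end{abstract}
\maketitle

\section{Introduction: main theorem and earlier proofs}

Throughout, $\pi:\cX\to\Delta$ is a \emph{smooth projective family}: a proper holomorphic submersion from a complex manifold onto the unit disk, such that $\cX$ carries a $\pi$-ample line bundle. We write $X_t=\pi^{-1}(t)$ and $L_t=L|_{X_t}$, and tensor products are written as sums. The canonical bundle $K_{\cX}$ restricts to $K_{X_t}$. A $\mathbb{Q}$-line bundle $L$ is \emph{$\pi$-nef} if every $L_t$ is nef.

For algebraic families, J. A. Wi\'sniewski \cite{Wi91b,Wi09} showed that nef values, and with them the nefness of the canonical bundle, do not vary from fiber to fiber. Over the disk, M. Andreatta--T. Peternell \cite{AP97} treated the canonical bundle under a hypothesis on the extremal contractions of the special fiber. M.-L. Li--S. Rao--K. Wang \cite[Theorem 1.1]{LRW25} removed that hypothesis and allowed a $\pi$-semiample twist. The aim of this paper is a simpler proof of their theorem.

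\subsection{Deformation of nefness and of nef values}

\begin{theo}[=Theorem \ref{main}]\label{main0}
Consider a smooth projective family $\pi:\cX\to\Delta$ and a $\pi$-nef $\mathbb{Q}$-line bundle $L$ on $\cX$, for instance a $\pi$-semiample line bundle. For every $\pi$-ample line bundle $A$, the nef value
\[
\eta(t):=\min\{r\in\mathbb{R}_{\ge0}\mid K_{X_t}+L_t+rA_t\text{ is nef}\}
\]
is independent of $t\in\Delta$. In particular, if $K_{X_t}+L_t$ is nef for one $t\in\Delta$, then it is nef for all $t\in\Delta$.
\end{theo}

The last assertion contains \cite[Theorem 1.1]{LRW25}, so the applications to semiampleness, generalized plurigenera and rigidity given there can be based on the proof below. We do not treat the separate result of \cite{LRW25} on K\"ahler threefolds, which has since been extended to all dimensions in \cite{LLR26}. Theorem \ref{main0} also yields Wi\'sniewski's rigidity of nef cones \cite{Wi09} over the disk:

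\begin{coro}[=Corollary \ref{fano}]
In a smooth projective family of Fano manifolds over $\Delta$, a line bundle that is nef on one fiber is nef on all fibers.
\end{coro}

\subsection{Comparison with earlier proofs}
The arguments discussed here, ours included, follow Wi\'sniewski's plan. A $K$-negative rational curve has many deformations in the total space. For a well-chosen curve, the hard Lefschetz theorem shows that they cannot all lie in one fiber. The arguments differ in what they construct in order to apply that theorem.

\begin{enumerate}
\item Li--Rao--Wang \cite{LRW25} construct an extremal contraction of the total space. This takes the rationality, basepoint-free and contraction theorems for projective morphisms of analytic spaces.
\item M.-L. Li--X.-L. Liu--S. Rao \cite[Theorem 1.2]{LLR26} treat K\"ahler morphisms with $L=0$. They contract the special fiber, build a compact moduli space of minimal rational curves with a universal family, and use the properness of the components of the relative Barlet space.
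\item J. Chen--S. Rao--K. Wang \cite[Theorem 1.3 and Section 4]{CRW26} prove the local statement for K\"ahler fibers with $L=0$. Instead of contracting, they use stable-map compactness to get a compact family of curves of least area. They bound its dimension by means of a two-point incidence space and a hard Lefschetz class transported from the nef fiber. This is the work closest to ours.
\end{enumerate}

Thus, even when specialized to projective families, each of these arguments requires a contraction or a compact moduli space of curves. Ours requires neither. We work with a quasi-projective variety of parametrized curves $g:\PP^1\to X_s$ on which a \emph{nef} line bundle $H$ has degree zero. Lemma \ref{key} shows that the pull-backs of $H$ by $g\mapsto g(0)$ and $g\mapsto g(\infty)$ are isomorphic on \emph{any} normal projective model on which these two maps are defined. We never divide by $\mathrm{PGL}_2$, exclude bubbling or extend a universal $\PP^1$-bundle. Moreover, we move a curve only to nearby fibers and conclude by the connectedness of $\Delta$. So no space of curves has to be proper over the base, and the theorems of Remmert and Baire are not needed.

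What remains are four classical results, stated in Section \ref{prel}: Mori's cone theorem for a projective manifold, bend-and-break, the Riemann--Roch estimate for deformations of a map, and hard Lefschetz. The whole proof is in Section \ref{proof}.

Several ideas in it are borrowed. Transporting hard Lefschetz between fibers is due to Wi\'sniewski \cite{Wi91b}; see also \cite{dCM02} for its relation to semismall maps. Counting curves through two points goes back to Mori, and to Ionescu and Wi\'sniewski \cite{Io86,Wi91a}. The combination of the two without a contraction appears in \cite{CRW26}. Lemma \ref{key} is an elementary counterpart of the divisor relation of Y.-P. Lee--R. Pandharipande \cite[Theorem 1]{LP04} on spaces of stable maps, in the case where all correction terms vanish. The contribution here is to let nefness do the work of contractions and compactness, through that lemma.

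\section{Preliminaries: rational curves and the hard Lefschetz theorem}\label{prel}

\subsection{Rational curves}
Varieties are irreducible and reduced, and a \emph{rational curve} is a projective curve with normalization $\PP^1$. For a complex manifold $Y$, let $\Hom(\PP^1,Y)$ be the complex space of holomorphic maps $\PP^1\to Y$. The degree of a line bundle of $Y$ is locally constant on it. If $Y$ is projective, this space is the analytification of the scheme of morphisms, whose irreducible components are quasi-projective.

\begin{theo}[Mori's cone theorem, {\cite[Theorem 1.24]{KM98}}]\label{cone}
Let $A$ be an ample line bundle on a projective manifold $X$, and let $\varepsilon>0$. There are finitely many rational curves $C_i\subset X$ with
\[
\overline{NE}(X)=\overline{NE}(X)_{K_X+\varepsilon A\ge0}+\sum_i\mathbb{R}_{\ge0}[C_i].
\]
\end{theo}

\begin{theo}[Bend-and-break, {\cite[Proposition 3.2]{De01}}]\label{bb}
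Let $f:\PP^1\to X$ be the normalization of a rational curve $C$ in a projective manifold, with $f(0)\ne f(\infty)$. Suppose that
\[
\{g\in\Hom(\PP^1,X)\mid g(0)=f(0),\ g(\infty)=f(\infty)\}
\]
has dimension at least $2$ at $f$. Then $C$ is numerically equivalent to a sum of at least two rational curves, not necessarily distinct.
\end{theo}

\begin{theo}[{\cite[Chapter II, Theorem 1.2 and Remark 1.17]{Ko96}}]\label{rr}
For a holomorphic map $f$ from $\PP^1$ to a complex manifold $Y$,
\[
\dim_f\Hom(\PP^1,Y)\ge\chi(\PP^1,f^*T_Y)=\dim Y-\deg f^*K_Y.
\]
\end{theo}

\subsection{Hard Lefschetz theorem}

\begin{theo}[{\cite[Theorem 6.25]{Vo02}}]\label{hl}
Let $\delta$ be a K\"ahler class on a compact complex manifold $Y$ of dimension $N$. For $0\le k\le N$, multiplication by $\delta^k$ is an isomorphism $H^{N-k}(Y,\mathbb{R})\to H^{N+k}(Y,\mathbb{R})$.
\end{theo}

\section{Constancy of nef values: Proof of Main Theorem \ref{main0}}\label{proof}

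We first find a rational curve that computes the nef value of a fiber, and bound its deformations in that fiber. We then move it to the nearby fibers.

\subsection{Rational curves on one fiber}
In this subsection $X$ is a connected projective manifold of dimension $n\ge1$, with an ample line bundle $A$.

\begin{lemm}\label{attained}
Let $L$ be a nef $\mathbb{Q}$-line bundle on $X$, and suppose that
\[
\tau:=\min\{r\ge0\mid K_X+L+rA\text{ is nef}\}
\]
is positive. Then $K_X+L+\tau A$ has degree zero on some rational curve. In particular, $\tau\in\mathbb{Q}$.
\end{lemm}

\begin{proof}
Apply Theorem \ref{cone} with $\varepsilon=\tau/2$. For $r\ge\tau/2$, the class $K_X+L+rA$ is nonnegative on $\overline{NE}(X)_{K_X+\varepsilon A\ge0}$. If $K_X+L+\tau A$ were positive on each of the finitely many $C_i$, then $K_X+L+rA$ would be nef for some $r$ slightly smaller than $\tau$, which is impossible.
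\end{proof}

Let $M$ be an irreducible component of $\Hom(\PP^1,X)$, with its reduced structure, and let $M^\circ$ be its smooth locus. Put $e_0(g)=g(0)$ and $e_\infty(g)=g(\infty)$. Choose a normal projective variety $T$ that contains $M^\circ$ as a dense open subset and on which $e_0,e_\infty$ extend to morphisms $T\to X$. For example, take any projective closure $\overline M$ of $M$ and normalize the closure of the graph of $(e_0,e_\infty)$ in $\overline M\times X\times X$.

\begin{lemm}\label{key}
If $H$ is a nef line bundle on $X$ and $\deg g^*H=0$ for $g\in M$, then $e_0^*H\cong e_\infty^*H$ on $T$.
\end{lemm}

\begin{proof}
Let $m=\dim T$. Let $W\subset T\times\PP^1\times X$ be the closure of
\[
\{(g,a,g(a))\mid g\in M^\circ,\ a\in\PP^1\},
\]
with projections $q:W\to T$, $z:W\to\PP^1$ and $u:W\to X$. Then $W$ is a projective variety of dimension $m+1$, and $q^{-1}(M^\circ)\cong M^\circ\times\PP^1$. Consider the homomorphism of Chow groups
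\[
\Phi:\mathrm{CH}_m(W)\to\mathrm{CH}_{m-1}(T),\qquad \Phi(E)=q_*\bigl(c_1(u^*H)\cap E\bigr).
\]

We claim that $\Phi(E)=0$ for every prime divisor $E\subset W$ with $q(E)\ne T$. If $\dim q(E)<m-1$, this holds for dimension reasons. Otherwise $\Phi(E)=d\,[q(E)]$, where $d$ is the degree of $u^*H$ on a general fiber of $E\to q(E)$. The local ring of $T$ at the generic point of $q(E)$ is a discrete valuation ring, and the variety $W$ dominates $T$. Hence $q$ is flat over a Zariski neighborhood of that point. This neighborhood meets $M^\circ$, so all fibers over it are curves on which $u^*H$ has total degree zero. Since $H$ is nef, the degree is zero on each component of these fibers. Thus $d=0$, as claimed.

Now regard $z$ as a rational function on $W$. Restricting to $M^\circ\times\PP^1$ shows that
\[
\operatorname{div}(z)=S_0-S_\infty+E',\qquad S_a:=\{(g,a,e_a(g))\mid g\in T\},
\]
where no component of $E'$ dominates $T$. The $S_a$ are sections of $q$, so applying $\Phi$ gives
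\[
0=c_1(e_0^*H)\cap[T]-c_1(e_\infty^*H)\cap[T].
\]
This proves the lemma, because $\operatorname{Pic}(T)\to\mathrm{CH}_{m-1}(T)$ is injective for normal $T$.
\end{proof}

\begin{prop}\label{bound}
Let $H$ be a nef line bundle on $X$. Suppose that there are a compact K\"ahler manifold $X'$ and a diffeomorphism $X'\to X$ that pulls $c_1(H)$ back to a K\"ahler class. Let $C$ have the least $A$-degree among the rational curves with $H\cdot C=0$, and let $f:\PP^1\to X$ be its normalization. Then
\[
\dim_f\Hom(\PP^1,X)\le n+1.
\]
\end{prop}

\begin{proof}
Choose the coordinate on $\PP^1$ so that $f(0)\ne f(\infty)$. Let $M$ be any irreducible component of $\Hom(\PP^1,X)$ through $f$, take $T$ as above, and set
\[
e=(e_0,e_\infty):T\to X\times X,\qquad \delta=p_1^*c_1(H)-p_2^*c_1(H)\in H^2(X\times X,\mathbb{R}).
\]
Lemma \ref{key} gives $e^*\delta=0$.

If $\omega$ is a K\"ahler form on $X'$, then $-\omega$ is a K\"ahler form on the conjugate complex manifold $\overline{X'}$. So $\delta$ becomes a K\"ahler class on the $2n$-dimensional manifold $X'\times\overline{X'}$, which is diffeomorphic to $X\times X$. By Theorem \ref{hl},
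\[
H^{2n+2}(X\times X,\mathbb{R})=\delta^2\cdot H^{2n-2}(X\times X,\mathbb{R}).
\]
Hence $e^*c_1(B)^{n+1}=0$ for a very ample line bundle $B$ on $X\times X$. It follows that
\begin{equation}\label{image}
\dim e(T)\le n,
\end{equation}
since otherwise the pull-backs of $n+1$ general members of $|B|$ would intersect in a nonzero effective cycle, and such a cycle has positive degree on the projective variety $T$.

On the other hand, the fiber of $(e_0,e_\infty):M\to e(T)$ through $f$ has dimension at most $1$ at $f$. If not, Theorem \ref{bb} gives $C\equiv C_1+\dots+C_k$ with rational curves $C_i$ and $k\ge2$. Then $H\cdot C_1=0$ because $H$ is nef, and $A\cdot C_1<A\cdot C$, contrary to the choice of $C$. Together with \eqref{image}, this gives $\dim M\le n+1$.
\end{proof}

\begin{rema}
Lemma \ref{key} and \eqref{image} do not use the minimality of the curves, but they do need the nefness of $H$. On $X=\PP^1\times\PP^1$, the class of $H=\mathcal{O}(1,-1)$ becomes K\"ahler when the second factor is conjugated, and it has degree zero on the maps of bidegree $(1,1)$. Yet these maps join two general points of $X$.
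\end{rema}

\subsection{Passing to nearby fibers}

\begin{theo}\label{main}
Consider a smooth projective family $\pi:\cX\to\Delta$, a $\pi$-nef $\mathbb{Q}$-line bundle $L$ and a $\pi$-ample line bundle $A$ on $\cX$. Then the function $\eta$ of Theorem \ref{main0} is constant. In particular, if $K_{X_t}+L_t$ is nef for one $t\in\Delta$, then it is nef for all $t\in\Delta$.
\end{theo}

\begin{proof}
By Ehresmann's theorem, $\pi$ is differentiably trivial. Treating the connected components of $\cX$ separately, we may assume that the fibers are connected, of dimension $n\ge1$. Suppose that $\eta(t_0)<\eta(t_1)$ for some $t_0,t_1\in\Delta$, and put
\[
\Sigma=\{t\in\Delta\mid\eta(t)\ge\eta(t_1)\}.
\]
This set contains $t_1$ but not $t_0$. We obtain a contradiction by showing that it is closed and open.

\smallskip
\emph{$\Sigma$ is closed.} For $t\notin\Sigma$, choose a rational number $r$ with $\eta(t)<r<\eta(t_1)$. Then $K_{\cX}+L+rA$ is ample on $X_t$. A positively curved metric on $X_t$, extended smoothly to $\cX$, stays positively curved on nearby fibers. So $\eta\le r$ near $t$.

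\smallskip
\emph{$\Sigma$ is open.} Let $s\in\Sigma$ and $\tau=\eta(s)$, so that $\tau>\eta(t_0)\ge0$. By Lemma \ref{attained}, $\tau$ is rational. Let $H$ be a positive multiple of $K_{\cX}+L+\tau A$ that is a line bundle. Then $H_s$ is nef and $H_{t_0}$ is ample. A differentiable trivialization of $\pi$ gives a diffeomorphism $X_{t_0}\to X_s$ that is homotopic in $\cX$ to the inclusion of $X_{t_0}$. It therefore pulls $c_1(H_s)$ back to the K\"ahler class $c_1(H_{t_0})$.

By Lemma \ref{attained}, $X_s$ contains rational curves of $H$-degree zero. Let $C$ be one of least $A$-degree, with normalization $f$. Proposition \ref{bound} gives
\begin{equation}\label{upper}
\dim_f\Hom(\PP^1,X_s)\le n+1.
\end{equation}
The integer $-K_{\cX}\cdot C=L\cdot C+\tau A\cdot C$ is positive, so Theorem \ref{rr} gives
\begin{equation}\label{lower}
\dim_f\Hom(\PP^1,\cX)\ge n+2.
\end{equation}

Let $U$ be a neighborhood of $f$ in $\Hom(\PP^1,\cX)$ on which the degrees of $H$ and $A$ are constant. By the maximum principle, each $g\in U$ maps into the single fiber over $\rho(g):=\pi(g(0))$. By \eqref{upper} and \eqref{lower}, the germ of the holomorphic function $\rho$ at $f$ is not constant. The open mapping theorem shows that $\rho(U)$ contains a neighborhood of $s$. So for every $t$ near $s$ there is a map $g:\PP^1\to X_t$ with $\deg g^*H=0$ and $\deg g^*A>0$. For $r<\tau$, the class $K_{X_t}+L_t+rA_t$ has negative degree on $g$. Hence $\eta(t)\ge\tau$, and $t\in\Sigma$.

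\smallskip
Thus $\eta$ is constant. The last assertion follows because $K_{X_t}+L_t$ is nef exactly when $\eta(t)=0$.
\end{proof}

\begin{rema}
No member of a linear system $|kL|$ was chosen. The theorem therefore applies to $K_{\cX}+D$ for every $\pi$-nef $\mathbb{Q}$-divisor $D$, whatever the singularities of $(\cX,D)$. This covers the klt variant stated in \cite[Section 3.1]{LRW25} and the dlt variant expected there.
\end{rema}

\section{Application: nef line bundles in Fano families}

For algebraic families the following statement is due to Wi\'sniewski \cite{Wi09}.

\begin{coro}\label{fano}
Suppose that all fibers of the smooth projective family $\pi:\cX\to\Delta$ are Fano. If a line bundle $D$ on $\cX$ is nef on one fiber, then it is nef on all fibers.
\end{coro}

\begin{proof}
Let $D_{t_0}$ be nef, and let $\Delta'\Subset\Delta$ be a disk containing $t_0$. By the openness of ampleness and the compactness of $\overline{\Delta'}$, there is a rational $\varepsilon>0$ such that $L=\varepsilon D-K_{\cX}$ is ample on all fibers over $\Delta'$. Theorem \ref{main} shows that $K_{\cX}+L=\varepsilon D$ is nef on these fibers. Such disks $\Delta'$ cover $\Delta$.
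\end{proof}

\end{document}
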